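\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ptr{\operatorname{ptr}}
\newcommand\co{\operatorname{co}}
\newcommand\cop{\operatorname{cop}}
\newcommand\ev{\operatorname{ev}}
\newcommand\coev{\operatorname{coev}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Res{\operatorname{Res}}
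\newcommand\Vect{\operatorname{Vec}}
\newcommand\FP{\operatorname{FPdim}}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\U{\mathcal U}
\newcommand\Ss{\mathcal S}
\newcommand\one{\mathbf 1}

\begin{document}
\title[$R$-matrices and Kaplansky's fifth conjecture]{$R$-matrices and Kaplansky's fifth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kaplansky's fifth conjecture for quasitriangular and for
coquasitriangular Hopf algebras, in every characteristic: if such a finite
dimensional Hopf algebra is semisimple or cosemisimple, then its antipode
is an involution. The proof rests on the triangular quotient attached to
an $R$-matrix. We also prove the conjecture for all weakly
group-theoretical Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction and main results}

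An $R$-matrix in a finite dimensional Hopf algebra $H$ determines a map
$\Phi_R: H^* \to H$, which measures how far the braiding of $\Rep H$ is from
being symmetric. Natale showed in \cite{natale} that the image $K$ of
$\Phi_R$ is a normal left coideal subalgebra, and that dividing by $K$
leaves a \emph{triangular} Hopf algebra $\overline H$. She used this, in
characteristic zero, to classify quasitriangular Hopf algebras of odd
square-free dimension. For semisimplicity without the parity assumption,
see \cite{byz}.

\smallbreak In this paper we use the same construction in positive
characteristic, to study the antipode $\Ss$. The fifth conjecture in
Kaplansky's list \c{}\cite{kaplansky} predicts an affirmative answer to the
following question.

\begin{question}\label{question} Let $H$ be a finite dimensional Hopf
algebra which is semisimple or cosemisimple. Is $\Ss^2 = \id$?
\end{question}

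Larson and Radford settled the case of characteristic zero \cite{lr1, lr2}.
In characteristic $p$, Etingof and Gelaki proved that $\Ss^2 = \id$ when
$H$ is \emph{both} semisimple and cosemisimple \cite{eg1}. Each of the two
properties implies the other if $p$ is large compared with $\dim H$
\cite{sommer, eg1}. When $p$ divides $\dim H$ the two properties never hold
together, so none of these results applies. The one further case known to
us is that of semisimple \emph{triangular} Hopf algebras, which can be
deduced from Ostrik's theorem on symmetric fusion categories \cite{ostrik}.

\smallbreak Our main result has no restriction on the characteristic or on
the dimension.

\begin{theorem}\label{main} Let $H$ be a finite dimensional
quasitriangular or coquasitriangular Hopf algebra over a field. If $H$ is
semisimple or cosemisimple, then $\Ss^2 = \id$.
\end{theorem}

The coideal subalgebra $K$ lies in the Hopf subalgebra generated by $R$,
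which turns out to be both semisimple and cosemisimple. So whatever is lost
in characteristic $p$ is lost in $\overline H$, and $\overline H$ can be
described by means of a finite group. In the semisimple case this leads to
a direct proof. In the cosemisimple case it reduces the problem to the next
theorem, which does not involve an $R$-matrix.

\begin{theorem}\label{morita} Let $H$ be a finite dimensional semisimple or
cosemisimple Hopf algebra over an algebraically closed field of
characteristic $p > 0$. Suppose that $\Rep H$ is Morita equivalent to a
fusion category $\D$ admitting a series
$$\D_0 \subseteq \D_1 \subseteq \dots \subseteq \D_n = \D,$$
where $\D_0$ is weakly integral of nonzero global dimension, and each
$\D_{i}$ is a graded extension of $\D_{i-1}$ by a finite group. Then
$\Ss^2 = \id$.
\end{theorem}

The orders of the grading groups may be divisible by $p$. For
$\D_0 = \Vect$ the hypothesis is the definition of a \emph{weakly
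group-theoretical} category \cite{eno2}. Hence Question \ref{question} has
an affirmative answer for all weakly group-theoretical Hopf algebras.

We do not settle Question \ref{question} for arbitrary $H$. By Theorem
\ref{morita}, a counterexample would provide an integral fusion category
which is not weakly group-theoretical. Whether such categories exist is, in
characteristic zero, a question of Etingof, Nikshych and Ostrik
\cite{eno2}.

\medbreak Section \ref{quotient} recalls the construction of $\overline H$
and determines its structure. Section \ref{semisimple} treats semisimple
quasitriangular Hopf algebras. Theorem \ref{morita} is proved in Section
\ref{traces}, using Schaumann's module traces \cite{schaumann}. In Section
\ref{application} we apply it to the cosemisimple case and complete the
proof of Theorem \ref{main}.

\subsection{Preliminaries and notation} The hypotheses of Theorem
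\ref{main} survive extension of scalars, and characteristic zero is covered
by \cite{lr1, lr2}. So throughout, $k$ is algebraically closed of
characteristic $p > 0$. All Hopf algebras are finite dimensional. We refer
to \cite{Mo} for Hopf algebras and to \cite{egno} for tensor categories.

We call $H$ \emph{bisemisimple} if it is semisimple and cosemisimple. Each
of these two properties passes to Hopf subalgebras and to quotient Hopf
algebras. We shall use the following criterion \cite{lr1, eg1}:
\begin{equation}\label{criterion}
H \text{ is bisemisimple} \iff \Ss^2 = \id \text{ and } p \nmid \dim H.
\end{equation}
For a twist $J$, the Hopf algebra $H^J$ has comultiplication
$J^{-1}\Delta(\cdot)J$, and an $R$-matrix $R$ of $H$ gives the $R$-matrix
$R^J = J_{21}^{-1}RJ$ of $H^J$.

\section{The triangular quotient}\label{quotient}

Let $(H, R)$ be a quasitriangular Hopf algebra, so that
$\Delta^{\cop}(h) = R\Delta(h)R^{-1}$ for $h \in H$. The Drinfeld element
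$u = \Ss(R^{(2)})R^{(1)}$ satisfies $\Ss^2(h) = uhu^{-1}$. Put
$$\Phi_R(f) = (f \otimes \id)(R_{21}R), \qquad K = \Phi_R(H^*).$$
Let $H_+$ and $H_-$ be the Hopf subalgebras spanned by the right and left
tensorands of $R$, and let $H_R = H_+H_-$. This Hopf subalgebra contains
$u$ and $K$.

\begin{theorem}[{Natale \cite[Theorem 4.4]{natale}}]\label{natale}
The subspace $K$ is a normal left coideal subalgebra of $H$. The quotient
$\pi: H \to \overline H = H/HK^+$ is a triangular Hopf algebra with
$R$-matrix $\overline R = (\pi \otimes \pi)(R)$, and
$$K = H^{\co \pi} = \{h \in H : h_1 \otimes \pi(h_2) = h \otimes 1\}.$$
\end{theorem}

The standing assumption of characteristic zero in \cite{natale} is not used
in the proof. Its ingredients are Majid's transmutation, Takeuchi's
correspondence and Skryabin's freeness theorem, which hold over any field.

Put $T = \pi(H_R)$. Since $K \subseteq H_R$, the surjections
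$H \to \overline H$ and $H_R \to T$ have the same coinvariants. Therefore
\begin{equation}\label{dimensions}
\dim H = \dim K \dim \overline H, \qquad \dim H_R = \dim K \dim T.
\end{equation}

\medbreak \emph{For the rest of this section, $H$ is semisimple or
cosemisimple.} The next lemma is a standard consequence of Radford's work
\cite{radford}.

\begin{lemma}\label{minimal} The Hopf algebras $H_R$ and $T$ are
bisemisimple. \end{lemma}

\begin{proof} The Hopf subalgebras $H_+$ and $H_-$ are both semisimple or
both cosemisimple, and $H_+ \simeq (H_-^*)^{\cop}$. So they are
bisemisimple, and so are their Drinfeld doubles. By \cite{radford}, $H_R$
is a quotient of such a double, and $T$ is a quotient of $H_R$.
\end{proof}

For a group-like element $z$ with $z^2 = 1$, let $R_z = 1 \otimes 1$ if
$z = 1$, and otherwise let
$R_z = \frac12(1 \otimes 1 + 1 \otimes z + z \otimes 1 - z \otimes z)$.

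Now $(T, \overline R)$ is triangular and bisemisimple. By the
classification of Etingof and Gelaki \cite{eg2}, its Drinfeld element
$z = \pi(u)$ is a central group-like element of $T$ with $z^2 = 1$, and
$$(T, \overline R) = \big((kL)^J, R_z^J\big)$$
for a group $L \ni z$ of order prime to $p$ and a twist
$J \in kL \otimes kL$. In particular $z = 1$ if $p = 2$.

\begin{proposition}\label{structure} There is a finite group
$G \supseteq L$, in which $z$ is central, such that $T_1 = (kG)^J$ is a
Hopf subalgebra of $\overline H$ containing the coradical of $\overline H$.
Moreover:
\begin{itemize}
\item[(i)] If $H$ is cosemisimple, then $\overline H = T_1$.
\item[(ii)] If $H$ is semisimple, then $\Ss^2 = \id$ on $\overline H$, and
$T_1$ is bisemisimple.
\end{itemize}
\end{proposition}

\begin{proof} The element $J^{-1}$ is a twist for $T$, hence for
$\overline H$. The Hopf algebra $U = \overline H^{J^{-1}}$ contains $kL$ as
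a Hopf subalgebra and has $R$-matrix $R_z$.

Grade the algebra $U$ by the eigenvalues $\pm 1$ of conjugation by $z$. For
homogeneous $h$ write $\Delta_U(h) = \Delta_0(h) + \Delta_1(h)$, according
to the parity of the second tensorand. By \cite[Section 3]{aeg}, the
formula
\begin{equation}\label{super}
h \mapsto \Delta_0(h) - (-1)^{|h|}(z \otimes 1)\Delta_1(h)
\end{equation}
makes the same algebra into a cocommutative Hopf superalgebra $\U$. If
$z = 1$, then $\U = U$ is an ordinary cocommutative Hopf algebra.

The algebra $\U^*$ is supercommutative, so its odd elements generate a
nilpotent ideal with commutative quotient. Hence the coradical of $\U$ is
$kG$, where $G$ is a group of even group-like elements. Then
$L \subseteq G$, the element $z$ is central in $G$, and $kG$ is a Hopf
subalgebra of $U$.

The coradical filtration of $\U$ is stable under the parity automorphism,
and under left and right multiplication by $G$. By \eqref{super}, it is
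therefore a coalgebra filtration of $U$. Since $J \in kG \otimes kG$, it is
also a coalgebra filtration of $U^J = \overline H$. The first term of a
coalgebra filtration contains the coradical \cite[Lemma 5.3.4]{Mo}. This
proves the first assertion. Part (i) follows, because $\overline H$ is then
cosemisimple.

Suppose that $H$ is semisimple. Then so is the algebra
$\overline H = U = \U$. For $p > 2$, a theorem of Masuoka \cite{masuoka}
says that a linearly reductive algebraic supergroup scheme is purely even.
So $\U$ is purely even, that is, $z$ is central in $\overline H$. For
$p = 2$ we already have $z = 1$. As $z$ is the Drinfeld element of
$\overline H$, we get $\Ss^2 = \id$ on $\overline H$. Finally, the Hopf
subalgebra $kG$ of $U$ is semisimple, so $p \nmid |G| = \dim T_1$. By
\eqref{criterion}, $T_1$ is bisemisimple.
\end{proof}

\section{Semisimple quasitriangular Hopf algebras}\label{semisimple}

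\emph{In this section $(H, R)$ is a semisimple quasitriangular Hopf
algebra.} We keep the notation of Section \ref{quotient} and put
$$H' = \{h \in H : h_1 \otimes \pi(h_2) \in H \otimes T_1\}.$$
This is a left coideal subalgebra of $H$ containing $H_R$, and
$\pi(H') \subseteq T_1$.

\begin{proposition}\label{preimage} $H'$ is a bisemisimple Hopf subalgebra
of $H$. \end{proposition}

\begin{proof} To see that $H'$ is a subcoalgebra we use the argument of
\cite[Proposition 3.5]{natale}. The algebra $H \otimes H'$ contains
$R^{\pm 1}$ and $\Delta(H')$. So for $h \in H'$ it also contains
$\Delta^{\cop}(h) = R\Delta(h)R^{-1}$. Thus $\Delta(h) \in H' \otimes H'$.
Being a finite dimensional subbialgebra, $H'$ is a Hopf subalgebra, and
hence it is semisimple.

By Lemma \ref{minimal} and Proposition \ref{structure}, there are integrals
$\tau \in T_1^*$ and $\lambda \in H_R^*$ with $\tau(1) = \lambda(1) = 1$.
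Thus $x_1\tau(x_2) = \tau(x)1$ on $T_1$, and likewise for $\lambda$. For
$h \in H'$ put $E(h) = h_1\tau(\pi(h_2))$. Then
$$E(h) \in H^{\co \pi}, \qquad \Delta(E(h)) = h_1 \otimes E(h_2), \qquad
E(1) = 1.$$
By Theorem \ref{natale}, $H^{\co \pi} = K \subseteq H_R$. So
$\mu = \lambda E$ is defined on $H'$, and
$$h_1\mu(h_2) = (\id \otimes \lambda)\Delta(E(h)) = \mu(h)1, \qquad
\mu(1) = 1.$$
Therefore $H'$ is cosemisimple.
\end{proof}

\begin{theorem}\label{ss-case} The antipode of $H$ satisfies
$\Ss^2 = \id$. \end{theorem}

\begin{proof} By Proposition \ref{preimage} and \eqref{criterion},
$\Ss^2 = \id$ on $H'$. In particular, $u$ is central in the semisimple
algebra $H_R$. So the minimal polynomial of $u$ has simple roots, and
$\Ss^2$, which is conjugation by $u$, is diagonalizable on $H$.

By Proposition \ref{structure} (ii), $\pi\Ss^2 = \pi$. Hence $\Ss^2$ is an
endomorphism of the right $\overline H$-comodule $H$, and its eigenspaces
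are subcomodules. Each eigenspace contains a simple subcomodule $W$. The
coefficients of $W$ lie in the coradical of $\overline H$, and therefore in
$T_1$. This says that $W \subseteq H'$, so the eigenvalue is $1$.
\end{proof}

\section{Module traces and graded extensions}\label{traces}

Fix a valuation ring $\mathcal O \subseteq \overline{\mathbb Q} \subseteq
\mathbb C$ of residue characteristic $p$, and an embedding of its residue
field in $k$. We write $x \mapsto [x]$ for the resulting map
$\mathcal O \to k$. A \emph{unit} will mean a unit of $\mathcal O$.

Module categories over a fusion category $\D$ are assumed to be finite and
semisimple. On an indecomposable one there is a positive additive function
$d$, unique up to a scalar, such that $d(X \otimes m) = \FP(X)d(m)$. The
ratios of its values are algebraic numbers.

\subsection{Module traces} A \emph{trace} on a semisimple category $\M$ is
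a family of linear forms $t_m$ on the spaces $\End(m)$, such that
$t_m(gf) = t_n(fg)$ for $f: m \to n$ and $g: n \to m$. We put
$t(m) = t_m(\id)$, and omit subscripts when convenient. A trace is
determined by the scalars $t(m)$ for simple $m$, and these are arbitrary.
It is \emph{nondegenerate} if none of them vanishes. In that case
$(f, g) \mapsto t(gf)$ is a perfect pairing.

Let $a_X: X \to X^{**}$ be a natural isomorphism on $\D$, not assumed to be
monoidal. Put
$\coev'_X = (\id \otimes a_X^{-1})\coev_{X^*}: \one \to X^* \otimes X$. For
an object $m$ of a $\D$-module category and $f \in \End(X \otimes m)$, let
$$\ptr_X(f) = (\ev_X \otimes \id_m)(\id_{X^*} \otimes f)
(\coev'_X \otimes \id_m) \in \End(m).$$
Taking $m = \one$ we get a trace $\tr$ on $\D$. It is nondegenerate, since
$\one$ occurs exactly once in $X^* \otimes X$ for simple $X$. Rescaling $a$
on simple objects, we see that every nondegenerate trace on $\D$ comes from
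a unique $a$. Nondegeneracy also gives
\begin{equation}\label{monoidal}
a_{Y \otimes X} = a_Y \otimes a_X \iff
\tr_{Y \otimes X} = \tr_X \circ \ptr_Y.
\end{equation}
When these conditions hold, $\ptr_{Y \otimes X} = \ptr_X \circ \ptr_Y$.

Suppose that $a$ is a pivotal structure. Following \cite{schaumann}, we
call a trace $t$ on a $\D$-module category a \emph{module trace} if
$t_{X \otimes m} = t_m \circ \ptr_X$ for all $X$ and $m$. If $m$ is simple
and $t(m) = 0$, then $t$ vanishes on all summands of $X \otimes m$. So a
nonzero module trace on an indecomposable module category is nondegenerate.

\smallbreak The following notion is our substitute for the positivity
available in characteristic zero.

\begin{definition} A fusion category $\D$ is \emph{FP-traced} if it has a
pivotal structure such that:
\begin{itemize}
\item[(a)] $\tr(X) = [\FP X]$ for all $X \in \D$.
\item[(b)] For every indecomposable $\D$-module category and every simple
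object $m_0$ in it, the ratios $d(m)/d(m_0)$ with $m$ simple are units, and
$t(m) = [d(m)/d(m_0)]$ defines a module trace.
\end{itemize}
\end{definition}

\begin{lemma}\label{base} A weakly integral fusion category $\B$ of nonzero
global dimension is FP-traced. \end{lemma}

\begin{proof} By \cite[Theorem 9.3]{eno1}, $\B$ lifts to the ring $W(k)$ of
Witt vectors. Embed $\overline{\mathbb Q}$ in an algebraic closure of the
fraction field of $W(k)$, compatibly with $x \mapsto [x]$. The generic
fibre of the lifting is weakly integral. By \cite[Propositions 8.23 and
8.24]{eno1}, it has a pivotal structure $a$ with $\tr(X) = \FP X$.

For simple $X$, the number $(\FP X)^2$ is then the squared norm of $X$. It
is a unit, because it reduces to the squared norm of a simple object of
$\B$, which is nonzero. An isomorphism $X \to X^{**}$ defined over $W(k)$
also has invertible trace, so $a_X$ differs from it by a scalar of
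valuation zero. Thus $a$ reduces to a pivotal structure of $\B$ satisfying
(a). The global dimension of $\B$ equals $[\FP \B]$, so $\FP \B$ is a unit.

Let $\M$ be an indecomposable $\B$-module category with simple objects
$m_i$, and put $d_i = d(m_i)$. The number
$\FP \underline{\Hom}(m_i, m_j)$ is the coefficient of $m_j$ in
$\sum_X \FP(X)\,X \otimes m_i$, where $X$ runs over the simple objects of
$\B$. By the Frobenius--Perron theorem,
$$\FP \underline{\Hom}(m_i, m_j) = \FP(\B)\,\frac{d_id_j}{\sum_l d_l^2}.$$
The terms with $i = j$ are algebraic integers with sum $\FP \B$. So we may
number the $m_i$ in such a way that the algebra
$A = \underline{\Hom}(m_0, m_0)$ has $\FP A$ a unit.

The functor $\underline{\Hom}(m_0, -)$ identifies $\M$ with the category of
right $A$-modules in $\B$. Applying $\tr$ to the underlying morphisms gives
a module trace on $\M$, whose value at $m_j$ is $[\FP A]\,[d_j/d_0]$. It is
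nonzero, hence nondegenerate. So all $d_j/d_0$ are units, and (b) follows.
\end{proof}

\subsection{Graded extensions} The next proposition is what allows us to
pass to categories of global dimension zero.

\begin{proposition}\label{extension} Let $\D = \bigoplus_{g \in \Gamma}\D_g$
be a fusion category, faithfully graded by a finite group $\Gamma$. If
$\B = \D_e$ is FP-traced, then so is $\D$. \end{proposition}

\begin{proof} Each $\D_g$ is an indecomposable $\B$-module category. Choose
a nondegenerate trace $\tr$ on $\D$ which extends that of $\B$ and is, on
each $\D_g$, a multiple of the $\B$-module trace in (b). Let $a$ be the
corresponding natural isomorphism. By \eqref{monoidal},
\begin{equation}\label{left}
a_{Y \otimes X} = a_Y \otimes a_X \qquad (Y \in \B,\ X \in \D).
\end{equation}
Let $\M$ be an indecomposable $\D$-module category. Choose a trace $t$ on
$\M$ which is, on each indecomposable $\B$-component, a nonzero multiple of
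the trace in (b).

\smallbreak \emph{Step 1. For simple $X \in \D$ and $m \in \M$ there is a
scalar $c(X, m)$ such that
$t_m \circ \ptr_X = c(X, m)\,t_{X \otimes m}$.}

Fix $m$. For every $X \in \D$ define $c_X \in \End(X \otimes m)$ by
$$t(c_Xf) = t(\ptr_X f), \qquad f \in \End(X \otimes m).$$
Let $h: X \to X'$ and $f: X' \otimes m \to X \otimes m$. Naturality of $a$
gives $\ptr_X(f(h \otimes \id)) = \ptr_{X'}((h \otimes \id)f)$. It follows
that $(h \otimes \id)c_X = c_{X'}(h \otimes \id)$, so $c_X$ is natural in
$X$.

Let $Y \in \B$ and $f \in \End(Y \otimes X \otimes m)$. Using \eqref{left}
and the fact that $t$ is a $\B$-module trace, we get
$$t(c_{Y \otimes X}f) = t(\ptr_X \ptr_Y f) = t(c_X\ptr_Y f)
= t\big((\id_Y \otimes c_X)f\big).$$
So $c_{Y \otimes X} = \id_Y \otimes c_X$.

Now let $X$ be simple, so that $X \otimes X^* \in \B$. Naturality with
respect to $\id_X \otimes \ev_X: (X \otimes X^*) \otimes X \to X$ yields
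$$c_X(\id_X \otimes \ev_X \otimes \id_m)
= (\id_X \otimes \ev_X \otimes \id_m)(\id_{X \otimes X^*} \otimes c_X).$$
Composing on the right with $\id_X \otimes \coev'_X \otimes \id_m$, we find
$$\tr(X)\,c_X = \id_X \otimes \ptr_X(c_X).$$
Since $\tr(X) \neq 0$ and $\End(m) = k$, the morphism $c_X$ is a scalar.
This proves Step 1. Evaluating at the identity gives
\begin{equation}\label{scalar}
c(X, m)\,t(X \otimes m) = \tr(X)\,t(m) \neq 0.
\end{equation}

\emph{Step 2. The numbers $\FP X$ and $d(m)/d(m')$ are units for all simple
$X \in \D$ and $m, m' \in \M$.}

Apply \eqref{scalar} to $\M = \D$, $t = \tr$ and $m = X^*$. As
$X \otimes X^* \in \B$, it gives
$[(\FP X)^2] = \tr(X \otimes X^*) \neq 0$.

For general $\M$, choose a simple $X$ such that $m'$ is a summand of
$X \otimes m$. Any other simple summand of $X \otimes m$ occurs in
$X \otimes X^* \otimes m'$. So $X \otimes m$ lies in the $\B$-component of
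$m'$. On this component $t$ is a multiple of $[d(\cdot)/d(m')]$. By
\eqref{scalar}, $d(X \otimes m)/d(m') = \FP(X)\,d(m)/d(m')$ is a unit, and
hence so is $d(m)/d(m')$.

\smallbreak \emph{Step 3.} By Step 2, the choices made at the beginning can
be normalized so that $\tr(X) = [\FP X]$ and $t(m) = [d(m)/d(m_0)]$ for all
$X$ and $m$. Then $t(X \otimes m) = \tr(X)t(m)$, and \eqref{scalar} gives
$c(X, m) = 1$. By additivity, $t_{X \otimes m} = t_m \circ \ptr_X$ for all
objects $X$ and $m$. For $\M = \D$ this says, by \eqref{monoidal}, that $a$
is a pivotal structure. For general $\M$ it is condition (b).
\end{proof}

\subsection{Adjoint functors} Schaumann showed that module traces identify
the left and right adjoints of a module functor \cite{schaumann}. We prove
the form of this result that we need, since \cite{schaumann} works over
$\mathbb C$.

\begin{lemma}\label{adjoint} Let $\D$ be a pivotal fusion category, and let
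$\M$, $\N$ be module categories with nondegenerate module traces $t^{\M}$,
$t^{\N}$. Let $\psi: \M \to \N$ be a module functor, with left adjoint
$\psi^*$ and counit $e: \psi^*\psi \to \id_{\M}$. There is a morphism of
module functors $\eta: \id_{\M} \to \psi^*\psi$ such that
\begin{equation}\label{eta}
t^{\M}\big(e_m\,\psi^*(h)\,\eta_m\big) = t^{\N}(h), \qquad
m \in \M,\ h \in \End(\psi m).
\end{equation}
\end{lemma}

\begin{proof} For $h: \psi m \to \psi n$, write
$h^\flat = e_n\psi^*(h): \psi^*\psi m \to n$. The map $h \mapsto h^\flat$
is bijective and $t^{\M}$ is nondegenerate, so \eqref{eta} defines $\eta_m$
uniquely. If $v: n \to m$, then
$$t^{\M}\big(h^\flat\,\psi^*\psi(v)\,\eta_n\big) = t^{\N}(h\,\psi(v))
= t^{\N}(\psi(v)\,h) = t^{\M}(v\,h^\flat\,\eta_m)
= t^{\M}(h^\flat\,\eta_m\,v).$$
Hence $\eta$ is natural.

Identify $\psi(X \otimes m)$ with $X \otimes \psi m$, and similarly for
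$\psi^*$, so that $e_{X \otimes m} = \id_X \otimes e_m$. Module functors
commute with partial traces. Therefore, for
$h \in \End(X \otimes \psi m)$,
$$t^{\M}\big(h^\flat(\id_X \otimes \eta_m)\big)
= t^{\M}\big((\ptr_X h)^\flat\,\eta_m\big) = t^{\N}(\ptr_X h)
= t^{\N}(h).$$
By uniqueness, $\eta_{X \otimes m} = \id_X \otimes \eta_m$.
\end{proof}

\subsection*{Proof of Theorem \ref{morita}} By Lemma \ref{base} and
Proposition \ref{extension}, $\D$ is FP-traced.

By Morita theory \cite[Section 7.12]{egno}, the given equivalence and the
forgetful functor of $\Rep H$ provide indecomposable $\D$-module categories
$\M$ and $\N$ with $\Fun_{\D}(\M, \N) \simeq \Vect$. They are exact, hence
semisimple. The tensor categories $\Fun_{\D}(\M, \M)$ and
$\Fun_{\D}(\N, \N)$, with the fibre functors given by their actions on
$\Fun_{\D}(\M, \N)$, reconstruct $H$ and $H^*$, up to passing to opposite
multiplications or comultiplications.

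The situation is symmetric in $\M$ and $\N$, so we may assume that
$\Fun_{\D}(\M, \M)$ is semisimple. Write $\Fun_{\D}(\N, \N) = \Rep A$. It
suffices to prove that $\Ss^2 = \id$ on $A$. Let $t^{\M}$ and $t^{\N}$ be
nondegenerate module traces, let $\iota$ be the simple object of
$\Fun_{\D}(\M, \N)$, and fix a simple $m \in \M$.

\smallbreak We first show that $t^{\N}(\iota m) \neq 0$. Apply Lemma
\ref{adjoint} to $\psi = \iota$. The morphism $e$ is nonzero, and
$\eta \neq 0$ by \eqref{eta}. We have
$\Hom(\iota^*\iota, \id_{\M}) \simeq \End(\iota) = k$. So the unit object
of the semisimple category $\Fun_{\D}(\M, \M)$ occurs exactly once in
$\iota^*\iota$, and $e\eta$ is a nonzero scalar. By \eqref{eta},
$t^{\N}(\iota m) = e\eta \cdot t^{\M}(m) \neq 0$.

\smallbreak Now let $Y \in \Fun_{\D}(\N, \N)$, and let $V$ be the
corresponding $A$-module, so that $Y\iota = V \otimes \iota$. The left
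adjoint $Y^*$ corresponds to the dual module $V^*$, and the counit to the
evaluation $\ev: V^* \otimes V \to k$. The morphism $\eta$ obtained by
applying Lemma \ref{adjoint} to $Y$ corresponds to an $A$-invariant element
$w \in V^* \otimes V$.

Take $f \in \End_k(V)$. Equation \eqref{eta}, for the object $\iota m$ of
$\N$ and the endomorphism $h = f \otimes \id$ of
$Y\iota m = V \otimes \iota m$, reads
$$\ev\big((\id \otimes f)(w)\big)\,t^{\N}(\iota m)
= \Tr(f)\,t^{\N}(\iota m).$$
We may cancel $t^{\N}(\iota m)$. Since $f$ is arbitrary,
$w = \sum_i v^i \otimes v_i$, where $(v_i)$ and $(v^i)$ are dual bases of
$V$ and $V^*$.

The invariance of this element says that $x_2\Ss(x_1)$ acts on $V$ as
$\epsilon(x)$, for all $x \in A$. Taking $V = A$, we see that $\Ss$ is the
antipode of $A^{\cop}$. Thus $\Ss = \Ss^{-1}$. \qed

\section{Application to cosemisimple quasitriangular Hopf algebras}
\label{application}

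\emph{Let $(H, R)$ be a cosemisimple quasitriangular Hopf algebra.} The
category $\C = \Rep H$ need not be semisimple. We shall see that it
nevertheless satisfies the hypothesis of Theorem \ref{morita}.

By Proposition \ref{structure} (i), $\overline H = (kG)^J$ and
$T = (kL)^J$. Put $G' = G/\langle z \rangle$ and $L' = L/\langle z \rangle$.
Through $\pi$ and the twist $J$, the symmetric category $\Rep G'$ is a
braided tensor subcategory of $\C$. In the same way $\Rep L'$ is a braided
tensor subcategory of $\C_R = \Rep H_R$. The functor $\Res: \C \to \C_R$
extends restriction from $G'$ to $L'$.

Let $O \in \C$ and $O_R \in \C_R$ be the commutative algebras of functions
on $G'$ and on $L'$, with the left regular actions. For $x \in G'$, let
$r_x$ be the automorphism of $O$ given by right translation. The maps
$f \otimes f' \mapsto f\,r_x(f')$ define an isomorphism of algebras in $\C$,
\begin{equation}\label{galois}
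O \otimes O \simeq \prod_{x \in G'} O.
\end{equation}
In particular $O$ is separable, whatever the order of $G'$. The same holds
for $O_R$. Let $\B$ be the tensor category of $O$-modules in $\C$, and
$\B_R$ that of $O_R$-modules in $\C_R$.

\begin{lemma}\label{core} $\B$ is an integral fusion category of nonzero
global dimension. \end{lemma}

\begin{proof} By Lemma \ref{minimal} and \eqref{criterion}, $\C_R$ is a
fusion category with a spherical structure whose dimensions are the vector
space dimensions, and $p \nmid \dim H_R$. The associated twist is given by
$u^{-1}$. It is trivial on $O_R$, because $\pi(u) = z$. Also
$\dim O_R = |L'|$ is nonzero in $k$. By \cite[Section 1]{ko}, $\B_R$ is
then a spherical fusion category in which $X$ has dimension $\dim X/|L'|$.
This is also the Frobenius--Perron dimension of $X$. Thus $\B_R$ is
integral, and its global dimension is the image in $k$ of
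$\FP \B_R = \dim H_R/|L'|$, which is nonzero.

Restriction of functions exhibits $O_R$ as a direct factor of the algebra
$\Res O$. So $X \mapsto \Res X \otimes_{\Res O} O_R$ is an exact tensor
functor $\B \to \B_R$. It sends $X \otimes O$ to $\Res X \otimes O_R$.
Since $\Res$ is surjective, so is this functor. By
\cite[Lemma 6.2.4]{egno} and \eqref{dimensions},
$$\FP \B = \frac{\dim H}{|G'|} = \dim K \cdot |\langle z \rangle|
= \frac{\dim H_R}{|L'|} = \FP \B_R.$$
A surjective tensor functor between finite tensor categories of equal
Frobenius--Perron dimension is an equivalence \cite[Section 6.3]{egno}.
Hence $\B \simeq \B_R$.
\end{proof}

What follows is the usual Morita equivalence between an equivariantization
and a crossed product, cf.\ \cite{nikshych}. We give the argument because
$p$ may divide $|G'|$.

\begin{proposition}\label{crossed} $\Rep H$ is Morita equivalent to a
fusion category which is a graded extension of $\B$. \end{proposition}

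\begin{proof} Since $O$ is separable, every $O$-module $X$ is a direct
summand of $X \otimes O$. So $P \otimes X$ is a projective $O$-module
whenever $P \in \C$ is projective. That is, the $\C$-module category of
$O$-modules is exact. It is indecomposable, because $\Hom(\one, O) = k$.
Therefore the category $\D$ of $O$-bimodules in $\C$ is a finite tensor
category Morita equivalent to $\C$.

By means of the braiding, an $O$-bimodule is the same as a module over
$O \otimes O$. So \eqref{galois} gives a decomposition
$\D = \bigoplus_{x \in G'}\D_x$, where $\D_x$ consists of the bimodules
whose two actions differ by $r_x$. Tensoring over $O$ composes these
automorphisms. Thus we have a faithful grading, with trivial component
$\B$. By Lemma \ref{core} the unit object is projective in $\B$, hence in
$\D$. So $\D$ is semisimple.
\end{proof}

\subsection*{Proof of Theorem \ref{main}} Passing to the dual if necessary,
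we may assume that $H$ is quasitriangular. If $H$ is semisimple, the result
is Theorem \ref{ss-case}. If $H$ is cosemisimple, Lemma \ref{core} and
Proposition \ref{crossed} show that Theorem \ref{morita} applies, with
$\D_0 = \B$. \qed

\begin{corollary} Let $H$ be as in Theorem \ref{main} or Theorem
\ref{morita}, over $k$.
\begin{itemize}
\item[(i)] $H$ is bisemisimple if and only if $p \nmid \dim H$.
\item[(ii)] If $H$ is semisimple, then every simple $H$-module has
dimension prime to $p$.
\end{itemize}
\end{corollary}

\begin{proof} Part (i) follows from \eqref{criterion}. Part (ii) is
Larson's argument \cite{larson}. As $\Ss^2 = \id$, the element
$\sum_i v^i \otimes v_i$ is invariant in $V^* \otimes V$. For simple $V$ it
spans the unique trivial summand, on which the evaluation does not vanish.
Its evaluation is $\dim V$.
\end{proof}

\begin{remark} In Theorem \ref{main} it is not enough to assume that $H_R$
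is bisemisimple. For $p > 2$, Sweedler's Hopf algebra is triangular with
$R$-matrix $R_z$ and $H_R = k\mathbb Z_2$, but its antipode has order $4$.
\end{remark}

\end{document}
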